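\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Ical}{{\mathcal I}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Tcal}{{\mathcal T}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\Rm}{R^{(m)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

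\title{SMOOTHNESS AND RATIONALITY\\ OF THE SHEETS OF A QUIVER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sheets of a quiver are the irreducible components of the sets of representations with a given dimension vector and a given orbit dimension. For the quiver with one loop, that is for conjugacy classes of matrices, they are smooth by Kraft and Peterson, and rational by Bongartz.

We prove that each of these two theorems holds for a connected quiver if and only if it is Dynkin or Euclidean. For any other connected quiver, in particular for pairs of matrices, the sheets realize the singularities and the stable birational type of every variety defined over a number field.
\end{abstract}

\section*{Introduction}

Consider a linear action of a complex reductive group. Its \textit{sheets} are the irreducible components of the loci on which the orbits have constant dimension (\cite{BK}). They are the largest irreducible families of orbits that can have a geometric quotient, so their geometry governs the classification of the orbits. For square matrices under conjugation, this geometry is very simple: the sheets are smooth (Kraft \cite{Kr}, Peterson \cite{Pe}) and rational (Bongartz \cite{Bo}). Smoothness was extended to the classical Lie algebras by Im Hof \cite{IH}, and to their symmetric pairs by Bulois \cite{Bu}.

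A square matrix is a representation of the quiver with one loop. The sheets of an arbitrary quiver appear in Kac's count of the parameters of indecomposable representations (\cite{Ka}; see the account of Kraft and Riedtmann \cite{KR}). Here we determine the quivers whose sheets are all smooth, and those whose sheets are all rational. We know of no earlier answer, apart from the Dynkin quivers, whose sheets are orbits, and from the loop and the oriented cycle of length two, which fall under the works just cited. The closest results are characterizations of tame quivers by the smoothness of moduli spaces of semistable representations (Domokos \cite{Do}) and by fields of rational invariants (Chindris \cite{Ch}). These concern polystable or general representations, whereas every representation lies in a sheet.

In Section~\ref{sec:tame}, we show that the sheets of a Dynkin or Euclidean quiver are smooth and rational. Near a given representation, we identify the locus of constant orbit dimension, up to a smooth factor, with a scheme of monic polynomials subject to divisibility relations. This scheme can be reducible, but its components are affine spaces, and we prove that they belong to different sheets. The same model describes the general point of a sheet, which reduces rationality to Bongartz's theorem.

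In Section~\ref{sec:wild}, we fix any other connected quiver. Given an irreducible affine variety $Y$ defined over $\overline{\Qbb}$, we construct a sheet $S$, a dense open subset $S^\circ$ of $S$, and two smooth surjective morphisms with rational fibers
$$Y \longleftarrow X \longrightarrow S^\circ .$$
Thus $S$ is stably birational to $Y$, and it has all the singularities of $Y$ up to smooth factors. This is an instance of Murphy's law in the sense of Vakil \cite{Va}. Like his examples, it rests on incidence schemes of points and lines in the plane.

\section{Sheets of a quiver}

The ground field is $\Cbb$. Let $Q$ be a finite connected quiver; loops and oriented cycles are allowed. We call $Q$ \textit{tame} if its underlying graph is Dynkin or Euclidean (the loop is Euclidean), and \textit{wild} otherwise. Given a dimension vector $d=(d_u)$, the group $G=\GL(d)=\prod_u\GL(d_u)$ acts on
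$$R=R(d)=\bigoplus_{\rho:u\to u'}\Hom(\Cbb^{d_u},\Cbb^{d_{u'}}).$$
We write $M_x$ for the representation defined by $x\in R$. The stabilizer of $x$ is the group of units of $\End(M_x)$.

For two representations $M$ and $N$, the linear map
$$\partial_{M,N}:\bigoplus_u\Hom(M_u,N_u)\longrightarrow\bigoplus_{\rho:u\to u'}\Hom(M_u,N_{u'}),\qquad (f_u)\longmapsto(f_{u'}M_\rho-N_\rho f_u)$$
has kernel $\Hom(M,N)$ and cokernel $\Ext^1(M,N)$. The maps $\partial_{M_x,M_x}$ form a morphism $\partial$ of trivial vector bundles on $R$. Let $\Rm$ be the locally closed subscheme, defined by minors, where $\partial$ has rank $\dim G-m$. A morphism $T\to R$ factors through $\Rm$ if and only if the pullback of the cokernel of $\partial$ is locally free of rank $\dim R-\dim G+m$. On $\Rm$, the kernel of $\partial$ is a bundle of algebras $\Ecal$ of rank $m$, whose formation commutes with base change.

The \textit{sheets} of $Q$ are the irreducible components of the schemes $\Rm$, for all $d$ and $m$, with their reduced structure.\\

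In what follows, $A$ denotes a finite dimensional commutative local $\Cbb$-algebra, and $\mf$ its maximal ideal.

\begin{lem}\label{lift}
Let $f$ be a morphism of free $A$-modules of finite rank. The cokernel of $f$ is free if and only if the map $\ker f\to\ker(f\otimes_A\Cbb)$ is onto.
\end{lem}

\begin{proof}
In suitable bases, $f$ is the direct sum of an identity matrix and of a matrix $f'$ with entries in $\mf$. Both conditions mean that $f'=0$.
\end{proof}

A \textit{deformation} of $M$ over $A$ is a representation $M_A$ of $Q$ in free $A$-modules, with an isomorphism $M_A/\mf M_A\simeq M$. Let $D_M(A)$ be the set of isomorphism classes of deformations to which every endomorphism of $M$ lifts $A$-linearly.

\begin{lem}\label{local}
Let $x\in\Rm$ and $M=M_x$. Assume that the functor $D_M$ is prorepresented by a complete noetherian local ring $O$. Then the tautological representation over $\Rm$ induces an isomorphism
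$$\widehat\Ocal_{\Rm,x}\simeq O[[y_1,\dots,y_k]],\qquad k=\dim G\cdot x .$$
\end{lem}

\begin{proof}
By Lemma~\ref{lift}, an $A$-point of $R$ that lifts $x$ lies in $\Rm$ if and only if the deformation it defines belongs to $D_M(A)$. So we have a morphism from the formal completion of $\Rm$ at $x$ to $D_M$. It is formally smooth, since bases of free modules lift along surjections $A'\to A$. The kernel of its differential consists of the trivial first order deformations, so it is the tangent space to $G\cdot x$. The lemma follows (\cite[Proposition 2.5]{Sc}).
\end{proof}

The next lemma shows in particular that the orbits are rational.

\begin{lem}\label{orbit}
Let $E$ be a unital subalgebra of $\prod_u\End(\Cbb^{d_u})$. Then $G/E^\times$ is a rational variety.
\end{lem}

\begin{proof}
Write $E=E_0\oplus J$, where $J$ is the radical and $E_0=\prod_k\End(W_k)$ is a semisimple subalgebra. Choose a composition series of each $E$-module $\Cbb^{d_u}$, and an $E_0$-stable splitting of it. This defines a parabolic subgroup $P$ of $G$ containing $E^\times$, with a Levi decomposition $P=LU$. The group $U$ contains $1+J$. We have $L=\prod_k\GL(W_k)^{r_k}$ with all $r_k\geq1$, and $E_0^\times$ is embedded diagonally in $L$. Omitting one factor for each $k$, we get a normal subgroup $L'$ of $L$ complementary to $E_0^\times$. Hence
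$$P/E^\times\simeq L'U/(1+J)\simeq L'\times U/(1+J),$$
and the last factor is an affine space. Finally, $G/E^\times\to G/P$ is a trivial bundle with fiber $P/E^\times$ over the open Bruhat cell.
\end{proof}

\section{Tame case}\label{sec:tame}

In this section, $Q$ is tame. For $p\geq1$, let $\Tcal_p$ be the category of finite dimensional $\Zbb/p\Zbb$-graded $\Cbb[s]$-modules on which $s$ acts nilpotently, with degree $1$. We use the following classical facts (\cite{DR}, \cite[\S3.6]{Ri2}).

\begin{enumerate}
\item[(T1)] Every indecomposable representation is preprojective, regular or preinjective. The nonregular ones have no self-extensions, and there are finitely many of them in each dimension.
\item[(T2)] If $P$ is preprojective, $N$ regular and $I$ preinjective, then
\begin{gather*}
\Hom(I,N)=\Hom(I,P)=\Hom(N,P)=0,\\
\Ext^1(N,I)=\Ext^1(P,I)=\Ext^1(P,N)=0.
\end{gather*}
\item[(T3)] The category of regular representations is a direct sum of subcategories called \textit{tubes}, with no morphisms or extensions between different tubes. Each tube is closed under kernels, cokernels and extensions, and is $\Cbb$-linearly equivalent to some $\Tcal_p$.
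\item[(T4)] If $Q$ is Euclidean, there are a dimension vector $\delta$, a cofinite subset $\Omega$ of $\Cbb$ and matrices $H_\rho$ with entries in $\Cbb[t]$, with the following property. To an endomorphism $\varphi$ of a vector space $W$, with eigenvalues in $\Omega$, associate the representation $H(\varphi)=(W^{\delta_u},H_\rho(\varphi))$. This functor is an equivalence onto the sum of all tubes but finitely many. Each element of $\Omega$ corresponds to one tube, with $p=1$.
\end{enumerate}

If $Q$ is Dynkin, we regard all representations as preprojective. If $Q$ is an oriented cycle, we regard them all as regular; the facts above then follow from the decomposition into generalized eigenspaces for the path around the cycle.

\subsection{Deformations in a tube}

Let $M$ be an object of a tube. A deformation $M_A$ is an iterated extension of copies of $M$, so it is an object of the same tube, equipped with an action of $A$. Freeness over $A$ means that the natural maps
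$$\mf^k/\mf^{k+1}\otimes_\Cbb M\longrightarrow\mf^kM_A/\mf^{k+1}M_A$$
are isomorphisms. This condition, as well as base change in $A$, is preserved by $\Cbb$-linear equivalences of abelian categories. So we may compute the deformations in $\Tcal_p$.

The indecomposable objects of $\Tcal_p$ are the modules $M(a,\ell)=\Cbb[s]/(s^\ell)$, with $\ell\geq 1$ and the generator in degree $a\in\Zbb/p\Zbb$. We put $t=s^p$, and we write $\ell=\varepsilon+pn$ with $0\leq\varepsilon<p$.

\begin{lem}\label{tube}
\begin{enumerate}
\item[(i)] The map $q\mapsto A[s]/(s^\varepsilon q(t))$ is a bijection from the set of monic polynomials $q\in A[t]$ congruent to $t^n$ modulo $\mf$ onto the set of isomorphism classes of deformations of $M(a,\ell)$.
\item[(ii)] Let $M_1=M(a_1,\ell_1)$ and $M_2=M(a_2,\ell_2)$. There are $\zeta,\eta\in\{0,1\}$, depending only on $M_1$ and $M_2$, such that the following holds. Every morphism $M_1\to M_2$ lifts to the deformations defined by $q_1$ and $q_2$ if and only if, among $t^\zeta q_1$ and $t^\eta q_2$, a polynomial of least degree divides the other one.
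\item[(iii)] If $a_1=a_2$ and $\varepsilon_1=\varepsilon_2$, we can take $\zeta=\eta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a deformation, lift the generator to a homogeneous element $v$. Then $v,sv,\dots,s^{\ell-1}v$ is a basis over $A$. The element $s^\ell v$ is a combination, with coefficients in $\mf$, of the basis elements of the same degree. This gives $q$. It is unique, because $s^\varepsilon q(t)$ is the monic generator of the annihilator of the module. This proves (i).

Let $M_{1,A}$ and $M_{2,A}$ be the deformations in (ii). For $0\leq e<p$, the component of degree $a_2+e$ of $M_{2,A}$ is generated over $A[t]$ by $s^e$. It is isomorphic to $A[t]/(tq_2)$ if $e<\varepsilon_2$, and to $A[t]/(q_2)$ otherwise. The morphisms $M_{1,A}\to M_{2,A}$ form the kernel of the multiplication map
$$s^{\varepsilon_1}q_1(t):(M_{2,A})_{a_1}\longrightarrow(M_{2,A})_{a_1+\varepsilon_1}.$$
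Choose $0\leq e<p$ congruent to $a_1-a_2$, and write $e+\varepsilon_1=p\zeta+e'$ with $0\leq e'<p$. Put $\eta=1$ if $e'<\varepsilon_2$, and $\eta=0$ otherwise. The cokernel of our map is then $A[t]/(t^\zeta q_1,t^\eta q_2)$.

Now let $f$ and $g$ be monic polynomials congruent to $t^k$ and $t^l$, with $k\leq l$. The module $A[t]/(f,g)$ is a quotient of the free module $A[t]/(f)$, and both have the same reduction modulo $\mf$. So it is free if and only if $f$ divides $g$, and (ii) follows from Lemma~\ref{lift}. In case (iii), we have $e=0$ and $e'=\varepsilon_2$.
\end{proof}

\subsection{A local model}

Let $M=\bigoplus_jM_j$ be a representation, decomposed into indecomposables. Each regular summand $M_j$ corresponds to a module $M(a_j,\varepsilon_j+pn_j)$, where $p$ depends on its tube. Consider the affine space of families $(q_j)$ of monic polynomials of degrees $n_j$, indexed by the regular summands. Its \textit{origin} is the family $(t^{n_j})$. Let $Z_M$ be the closed subscheme defined by the condition of Lemma~\ref{tube}(ii), for each ordered pair of summands in the same tube. Here divisibility means that the remainder of the Euclidean division vanishes.

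\begin{prop}\label{model}
The functor $D_M$ is prorepresented by the completed local ring of $Z_M$ at the origin.
\end{prop}

\begin{proof}
Let $M_A\in D_M(A)$. The map $\End_A(M_A)\to\End(M)$ is onto and its kernel is nilpotent. So the projectors onto the $M_j$ lift to a complete system of orthogonal idempotents, and $M_A=\bigoplus_jM_{j,A}$, where $M_{j,A}$ is a deformation of $M_j$. The classes of the $M_{j,A}$ are determined by $M_A$. Indeed, if an isomorphism between two such sums reduces to the identity, its diagonal blocks are isomorphisms.

Conversely, a sum $\bigoplus_jM_{j,A}$ belongs to $D_M(A)$ if and only if, for all $i$ and $j$, every morphism $M_i\to M_j$ lifts. This is automatic in three cases:
\begin{itemize}
\item if $\Hom(M_i,M_j)=0$;
\item if $\Ext^1(M_i,M_j)=0$, by Nakayama's lemma and Lemma~\ref{lift};
\item if neither summand is regular, since both deformations are then trivial by (T1).
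\end{itemize}
By (T2) and (T3), the only remaining pairs are those in a common tube, and Lemma~\ref{tube} applies to them.
\end{proof}

Call a family of integers $\nu=(\nu_j)$ \textit{admissible} if there is a closed point $(q_j)$ of $Z_M$ such that each $q_j$ vanishes at $0$ to order exactly $\nu_j$. Let $L_\nu$ be the set of families $(t^{\nu_j}r_j)$, where $r_j$ is monic of degree $n_j-\nu_j$, and where $r_i$ divides $r_j$ whenever $M_i$ and $M_j$ lie in the same tube and $\deg r_i\leq\deg r_j$.

\begin{lem}\label{comp}
Every irreducible component of $Z_M$ is of the form $L_\nu$ with $\nu$ admissible. It contains the origin, and it is isomorphic to an affine space.
\end{lem}

\begin{proof}
Within a tube, order the $r_j$ by degree. They form a chain for divisibility, like the invariant factors of a matrix. As in \cite[\S3.1]{JR}, we take as coordinates the coefficients of the first term and of the successive quotients, which are arbitrary monic polynomials of given degrees. This parametrization is a closed immersion, since Euclidean division provides a left inverse. So $L_\nu$ is a closed subvariety isomorphic to an affine space. It contains the origin, and the orders of vanishing at its general point are the $\nu_j$.

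Take a closed point of $Z_M$, and write $q_j=t^{\nu_j}r_j$ with $r_j(0)\neq0$. Two summands in the same tube are linked by at least one relation, and each relation has the form
$$t^{\zeta+\nu_i}r_i\ \text{ divides }\ t^{\eta+\nu_j}r_j .$$
It implies that $\zeta+\nu_i\leq\eta+\nu_j$ and that $r_i$ divides $r_j$. So our point lies in $L_\nu$. Moreover, the inequalities $\zeta+\nu_i\leq\eta+\nu_j$ and $\deg r_i\leq\deg r_j$ show that the same relation holds on the whole of $L_\nu$. Thus $Z_M$ is, as a set, the union of the finitely many $L_\nu$ with $\nu$ admissible.
\end{proof}

\subsection{Branches}

Let $x\in\Rm$ and $M=M_x$. A \textit{branch} at $x$ is an irreducible component of the spectrum of $\widehat\Ocal_{\Rm,x}$, with its reduced structure. By Lemma~\ref{local}, Proposition~\ref{model} and Lemma~\ref{comp}, the branches correspond to the components $L_\nu$ of $Z_M$. The branch attached to $L_\nu$ is regular, of dimension $\dim G\cdot x+\dim L_\nu$. Since completion is flat, the generic point of a branch maps to the generic point of a sheet. We still have to exclude that a sheet crosses itself.

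\begin{prop}\label{branch}
Distinct branches at $x$ belong to distinct sheets.
\end{prop}

\begin{proof}
We show how to recover $\nu$ from $M$ and from the sheet $S$ of the branch. Fix a tube and identify it with $\Tcal_p$. In this proof, $j$ runs over the summands of $M$ in this tube.

Let $N=M(a,\ell)$ be an indecomposable object of the tube. The cokernels of the maps $\partial_{N,M_y}$, for $y\in\Rm$, form a coherent sheaf $\Fcal_N$. Its pullback by an $A$-point that lifts $x$ is the $A$-module $\Ext^1(N,M_A)$, where $M_A$ is viewed as a complex representation. Decompose $M_A$ as in Proposition~\ref{model}. The nonregular summands contribute a free module, whose rank $c_N$ depends only on $N$ and $M$. The other tubes contribute nothing. By the free resolution of $N$ over $\Cbb[s]$, our tube contributes the component of degree $a+\ell$ of
\begin{equation}\label{ext}
\bigoplus_jA[s]/\bigl(s^\ell,\ s^{\varepsilon_j}q_j(t)\bigr).
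\end{equation}
The same formula defines a coherent sheaf on $Z_M$. Add a free sheaf of rank $c_N$ to it, and pull back to $\widehat\Ocal_{\Rm,x}$. The result has the same Fitting ideals as the pullback of $\Fcal_N$, because this holds modulo every power of the maximal ideal. So the generic rank of $\Fcal_N$ on $S$ can be computed from (\ref{ext}) at a general point of $L_\nu$. It is equal to
$$c_N+\dim(M^\nu/s^\ell M^\nu)_{a+\ell},\qquad\text{where}\quad M^\nu=\bigoplus_jM(a_j,\varepsilon_j+p\nu_j)$$
and $M(a,0)=0$.

The number of summands of $M^\nu$ that are generated in degree $a$ and have length at least $\ell$ is $\dim(s^{\ell-1}M^\nu/s^\ell M^\nu)_{a+\ell-1}$. Letting $N$ vary, we see that $S$ and $M$ determine $M^\nu$ up to isomorphism. Hence, for each pair $(a,\varepsilon)$, they determine the multiset of the $\nu_j$ such that $(a_j,\varepsilon_j)=(a,\varepsilon)$. (Summands equal to zero cause no ambiguity, since the number of these indices is known.) For two such indices, Lemma~\ref{tube}(iii) shows that $q_i$ divides $q_j$ if $n_i\leq n_j$. So $\nu_j$ is a nondecreasing function of $n_j$ on this set of indices, and the multiset determines each $\nu_j$.
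\end{proof}

\subsection{Conclusion}

\begin{teo}\label{tame}
Every sheet of a Dynkin or Euclidean quiver is a smooth rational variety.
\end{teo}

\begin{proof}
Let $S\subseteq\Rm$ be a sheet and $x\in S$. The ring $\widehat\Ocal_{S,x}$ is reduced, and it has a single minimal prime by Proposition~\ref{branch}. So it is the ring of a branch. Hence $S$ is smooth at $x$, and
\begin{equation}\label{dim}
\dim S=\dim G\cdot x+\dim L_\nu
\end{equation}
for some component $L_\nu$ of $Z_{M_x}$.

We turn to rationality. If $Q$ is Dynkin, then $S$ is an orbit and Lemma~\ref{orbit} applies. Assume that $Q$ is Euclidean. Every representation has the form
$$I\oplus T\oplus H(\varphi)\oplus P,$$
where $I$ is preinjective, $P$ is preprojective, and $T$ lies in the sum of the tubes omitted in (T4). Define its \textit{type} to consist of the classes of $I$, $T$ and $P$, and of the Jordan form of $\varphi$ with the values of the distinct eigenvalues forgotten. There are finitely many types in $R$. The set of points of a given type is constructible and irreducible. The dimension of the endomorphism algebra is constant on it, by (T2), (T3) and (T4), since $\dim\Hom-\dim\Ext^1$ depends only on dimension vectors. So there is a type whose set of points $\Sigma$ is a dense subset of $S$.

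Let $k$ be the number of distinct eigenvalues of $\varphi$ in this type, and take $x\in\Sigma$. We have $\dim S\leq\dim G\cdot x+k$. On the other hand, $Z_{M_x}$ is a product over the tubes. The factor attached to an eigenvalue of $\varphi$ parametrizes chains of monic polynomials, by Lemma~\ref{tube}(iii). It is irreducible, and its dimension is the size of the largest Jordan block for this eigenvalue. By (\ref{dim}), the sum of these $k$ sizes is at most $k$. So $\varphi$ is diagonalizable.

Let $n$ be the size of $\varphi$. The diagonalizable matrices with eigenvalues in $\Omega$ and with the same multiplicities as $\varphi$ form a dense open subset $S_0$ of a sheet of $n\times n$ matrices. By \cite{Bo}, the variety $S_0$ is rational. Put
$$X_3=\GL(n\delta)\times^{\GL(n)}S_0 .$$
Principal $\GL(n)$-bundles are locally trivial for the Zariski topology, so $X_3$ is birational to $(\GL(n\delta)/\GL(n))\times S_0$. It is rational by Lemma~\ref{orbit}. The map $[g,\varphi]\mapsto g\cdot H(\varphi)$ from $X_3$ to $R(n\delta)$ is injective, because $H$ is fully faithful. Let $X_1$, $X_2$ and $X_4$ be the orbits of $I$, $T$ and $P$ in their representation spaces. They are rational as well.

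Fix a flag of graded subspaces of $\bigoplus_u\Cbb^{d_u}$ whose successive quotients, from the bottom up, have the dimension vectors of $I$, $T$, $H(\varphi)$ and $P$. Let $G'$ be its stabilizer, a parabolic subgroup of $G$. Let $X'$ be the variety of points of $R$ that preserve the flag, together with a lift of the $i$-th subquotient to $X_i$ for each $i$. It is the product of the $X_i$ and of the vector space of off-diagonal blocks. So $G\times^{G'}X'$ is rational.

Consider the natural map $G\times^{G'}X'\to R$. By the vanishing of $\Ext^1$ in (T2) and (T3), a point of $X'$ defines a representation isomorphic to the sum of its four subquotients. So the image of the map is $\Sigma$. By the vanishing of $\Hom$, a representation in $\Sigma$ has only one filtration of this kind. So the map is injective. As the characteristic is zero, it is birational onto $S$.
\end{proof}

\begin{rem}
Unlike the sheets of matrices, the sheets of a Euclidean quiver can meet, so $\Rm$ need not be smooth. Take the oriented cycle of length $3$ and $M=M(1,3)\oplus M(0,5)$. Then $Z_M$ is the scheme of pairs $(t-\lambda,t-\mu)$ such that $t-\lambda$ divides $t(t-\mu)$. Its equation is $\lambda(\lambda-\mu)=0$. By Proposition~\ref{branch}, the representation $M$ lies on exactly two sheets.
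\end{rem}

\section{Wild case}\label{sec:wild}

In this section, $Q$ is wild. We use the fact that $Q$ is strictly wild, in the following form.

\begin{enumerate}
\item[(W)] For every $c\geq1$, there are a dimension vector $\alpha$ and matrices $B_\rho$ with entries in the free associative algebra on $c$ generators such that the functor
$$(V;\varphi_1,\dots,\varphi_c)\longmapsto\bigl(V^{\alpha_u},\,B_\rho(\varphi_1,\dots,\varphi_c)\bigr),$$
from finite dimensional vector spaces with $c$ endomorphisms to representations of $Q$, is fully faithful.
\end{enumerate}

For quivers without oriented cycles, see \cite{Br}, \cite{Ri1} or \cite[Chapters XVIII and XIX]{SS}. Otherwise, choose an oriented cycle without repeated vertices, and one more arrow that touches it. Put identity maps on all arrows of the cycle but one, and zero on the rest of $Q$. We are reduced to two loops, or to a loop and an arrow. For two loops, act on $V^{c+1}$ by $\diag(0,\dots,c)$ and by the block matrix with identities just above the diagonal and $\varphi_1,\dots,\varphi_c$ just below it. For a loop and an arrow, take $\diag(0,\dots,c+2)$ on $V^{c+3}$, and the map $V^2\to V^{c+3}$ with rows $(1,0)$, $(0,1)$, $(1,1)$, $(1,\varphi_1),\dots,(1,\varphi_c)$, or the map in the other direction with these columns.\\

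Call a morphism of schemes of finite type \textit{elementary} if it is smooth and surjective, and if its fiber over every point, closed or not, is geometrically irreducible and rational over the residue field. A composite of elementary morphisms is elementary. If $f:X\to Y$ is elementary, then $Y'\mapsto f^{-1}(Y')$ is a bijection between the irreducible components of $Y$ and those of $X$, with their reduced structures. Moreover, $f^{-1}(Y')$ is birational to the product of $Y'$ and an affine space.

Let $Y$ be obtained by extension of scalars from a nonempty affine scheme of finite type over $\Qbb$. We first build a family of algebras whose associativity equations define $Y$. We then realize these algebras as endomorphism algebras. A similar comparison, between tuples of matrices and the algebras that they generate, is used by Le Bruyn and Reichstein \cite{LR}.

\subsection{A family of algebras}

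Let $\Pcal$ and $\Lcal$ be finite sets, and $\Gamma$ a subset of $\Pcal\times\Lcal$. The \textit{incidence scheme} $C_\Gamma$ parametrizes the families of points $(p_i)_{i\in\Pcal}$ and of lines $(\ell_j)_{j\in\Lcal}$ of $\Pbb^2$ such that $\ell_j(p_i)=0$ for $(i,j)\in\Gamma$. The next lemma is a weak form of Mn\"ev's theorem (\cite{Mn}; see also \cite{KM}). We recall its proof, which goes back to von Staudt.

\begin{lem}\label{staudt}
For a suitable $\Gamma$, an open subscheme $C$ of $C_\Gamma$ is isomorphic to $\PGL(3)\times Y$.
\end{lem}

\begin{proof}
Start with four points, required to be in general position. Over any base, a unique projective transformation sends them to the points $(0,0)$ and $(1,1)$ of the affine plane and to the points at infinity of the two axes. This accounts for the factor $\PGL(3)$.

We may add a new line, declared incident to two earlier points which we require to be distinct, and dually. The new element is then uniquely determined, over any base. In this way we get the axes, the diagonal, the line at infinity, the points $(1,0)$ and $(0,1)$, and the direction of the line through these two points. For each coordinate $y$ of an affine space containing $Y$, add a point incident to the first axis and required not to be at infinity. It has the form $(y,0)$.

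Using horizontal and vertical lines and the diagonal, we construct $(a,b)$ from $(a,0)$ and $(b,0)$, and conversely. The line through $(a,b)$ with the direction constructed above meets the first axis at $(a+b,0)$. The line through $(0,0)$ and $(1,a)$ meets the vertical through $(b,0)$ at $(b,ab)$. At each step, the two points that are joined, or the two lines that are intersected, are distinct for all values of $a$ and $b$. So the open conditions put no restriction on the coordinates.

Finally, write each equation of $Y$ as $f=g$, where $f$ and $g$ have nonnegative integer coefficients. Construct $(f,0)$ and $(g,0)$, and declare the first point incident to the vertical through the second.
\end{proof}

Let $\Lambda=\{o\}\sqcup\Pcal\sqcup\{\omega\}\sqcup\Lcal$. We define a vector space $E=\bigoplus_{v,w\in\Lambda}E_{vw}$ by putting $E_{vv}=\Cbb e_v$ and, for $i\in\Pcal$ and $j\in\Lcal$,
$$E_{io}=E_{\omega i}=E_{j\omega}=E_{jo}=\Cbb,\qquad E_{\omega o}=\Cbb^3,\qquad
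E_{ji}=\begin{cases}0&\text{if }(i,j)\in\Gamma,\\ \Cbb&\text{otherwise.}\end{cases}$$
The other $E_{vw}$ are zero. Consider the multiplications on $E$ for which the $e_v$ form a complete system of orthogonal idempotents with $e_vEe_w=E_{vw}$. Such a multiplication is given by four families of products:
$$\begin{array}{ll}
E_{\omega i}\otimes E_{io}\to E_{\omega o},&\text{that is a vector }p_i\in\Cbb^3;\\
E_{j\omega}\otimes E_{\omega o}\to E_{jo},&\text{that is a linear form }\ell_j\text{ on }\Cbb^3;\\
E_{j\omega}\otimes E_{\omega i}\to E_{ji},&\text{that is a scalar }\beta_{ij},\text{ if }(i,j)\notin\Gamma;\\
E_{ji}\otimes E_{io}\to E_{jo},&\text{that is a scalar }\gamma_{ij},\text{ if }(i,j)\notin\Gamma.
\end{array}$$
Associativity needs to be checked only on the spaces $E_{j\omega}\otimes E_{\omega i}\otimes E_{io}$. It reads
\begin{equation}\label{assoc}
\ell_j(p_i)=0\quad\text{if }(i,j)\in\Gamma,\qquad\ell_j(p_i)=\beta_{ij}\gamma_{ij}\quad\text{otherwise.}
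\end{equation}
In the scheme defined by (\ref{assoc}), let $Z$ be the open subscheme where the $p_i$, $\ell_j$ and $\beta_{ij}$ are nonzero and the corresponding configuration lies in $C$. On $Z$, the $\gamma_{ij}$ are determined by the other coordinates. So $Z$ is a principal bundle over $C$ under a torus, and we get an elementary morphism
$$Z\longrightarrow Y.$$
We write $E_z$ for the algebra defined by a point $z$ of $Z$. Its radical is $\bigoplus_{v\neq w}E_{vw}$.

\subsection{A morphism to $\Rm$}

Given positive integers $n_w$, consider the vector space
$$V=\bigoplus_{w\in\Lambda}\Bigl(\bigoplus_{v\in\Lambda}E_{vw}\Bigr)^{n_w}.$$
For each $z\in Z$, it carries the structure of the projective left $E_z$-module $\bigoplus_w(E_ze_w)^{n_w}$. The matrix $(\dim E_{vw})$ is unitriangular, so we can choose the $n_w$ in such a way that the numbers
$$\dim e_vV=\sum_wn_w\dim E_{vw}$$
are pairwise distinct. The dimension $c$ of $\End_{E_z}(V)$ does not depend on $z$. Let $\alpha$ be given by (W) for this $c$. We put
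$$d=(\dim V)\,\alpha,\qquad m=\dim E,$$
and we identify $\Cbb^{d_u}$ with $V^{\alpha_u}$.

The pairs $(z,x)\in Z\times R$ such that all the maps $x_\rho$ are $E_z$-linear form a vector bundle over $Z$, because $\Hom_{E_z}(E_ze_v,E_ze_w)=E_{vw}$. For such a pair, $\End(M_x)$ contains $E_z$. Let $W$ be the open subscheme of this bundle where equality holds.

\begin{lem}\label{onto}
The projection $W\to Z$ is elementary.
\end{lem}

\begin{proof}
It is enough to see that $W$ meets the fiber over every closed point $z$. Let $\varphi_1,\dots,\varphi_c$ be a basis of $\End_{E_z}(V)$. The module $V$ has $E_z$ as a direct summand, so its bicommutant is $E_z$. In other words, $E_z$ is the commutant of the $\varphi_k$. By (W), the maps $x_\rho=B_\rho(\varphi_1,\dots,\varphi_c)$ define a point of $W$ over $z$.
\end{proof}

Over $W$, the morphism $\partial$ vanishes on a subbundle of rank $m$, and it is injective on each fiber of the quotient bundle. So the second projection maps $W$ into the scheme $\Rm$. We obtain a morphism
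$$\begin{array}{cccc}\psi:&G\times W&\longrightarrow&\Rm\\ &(g,z,x)&\longmapsto&g\cdot x.\end{array}$$

\begin{prop}\label{psi}
The morphism $\psi$ is an elementary morphism onto an open subscheme of $\Rm$.
\end{prop}

\begin{proof}
Let $T\to\Rm$ be a morphism, and $\Ecal_T$ the pullback of the bundle of algebras $\Ecal$. A lift of this morphism to $G\times W$ is the same as the following data:
\begin{itemize}
\item a point $z\in Z(T)$ and an isomorphism of $\Ocal_T$-algebras $\iota:E_z\to\Ecal_T$;
\item for each vertex $u$, an isomorphism $g_u:V^{\alpha_u}\otimes\Ocal_T\to\Ocal_T^{d_u}$ that is compatible with $\iota$.
\end{itemize}
Indeed, a lift $(g,z,x)$ defines $\iota$ as conjugation by $g$. Conversely, transporting the given representation by $g^{-1}$ gives a point $(z,x)$ of $W(T)$.

Let $\Ical\to\Rm$ be the scheme of complete systems of orthogonal idempotents $(f_v)_{v\in\Lambda}$ of $\Ecal$ such that $f_v\Ecal f_w$ has rank $\dim E_{vw}$, and $f_v$ acts with rank $\alpha_u\dim e_vV$ at each vertex $u$. These rank conditions are open and closed, and complete systems of orthogonal idempotents lift modulo nilpotent ideals. So $\Ical$ is smooth over $\Rm$.

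The data above define the point $(f_v)=(\iota(e_v))$ of $\Ical$. Once this point is fixed, $\iota$ is given by linear isomorphisms
$$E_{vw}\otimes\Ocal_T\longrightarrow f_v\Ecal_Tf_w\qquad(v\neq w).$$
They determine the structure constants, which satisfy (\ref{assoc}) since $\Ecal_T$ is associative. It is an open condition that these constants lie in $Z$. The map $g_u$ is given by the images of the generators $e_w$ of the summands of $V^{\alpha_u}$. These images are arbitrary sections of the bundles $f_w\Ocal_T^{d_u}$, subject to the open condition that $g_u$ be invertible. Hence $G\times W$ is an open subscheme of a vector bundle over $\Ical$. In particular, $\psi$ is smooth and its image is open.

Take a point of the image, with residue field $K$. It remains to show that the fiber $\Ical_K$ is an affine space over $K$. Let $J$ be the radical of $\Ecal_K$. Over an algebraic closure $\overline K$, we identify $\Ecal_{\overline K}$ with some $E_z$, so that $(e_v)$ is a point of $\Ical_K(\overline K)$. Let $(f_v)$ be another one. The algebras $f_v\Ecal_{\overline K}f_v$ have dimension $1$, so the $f_v$ are primitive. Therefore $(f_v)$ is conjugate to a permutation of $(e_v)$. This permutation is trivial, since the numbers $\dim e_vV$ are distinct. The group of units of $E_z$ is the semidirect product of $1+J_{\overline K}$ and of the torus $\prod_v\overline K^\times e_v$, and this torus is the centralizer of $(e_v)$. So $1+J_{\overline K}$ acts simply transitively on $\Ical_K(\overline K)$.

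Thus the smooth $K$-scheme $\Ical_K$ is a torsor under the unipotent group $1+J$. In characteristic zero such a torsor is trivial, so it is an affine space.
\end{proof}

\subsection{Conclusion}

\begin{teo}\label{wild}
Let $Q$ be a wild quiver, and $Y_0$ an irreducible affine variety defined over $\overline\Qbb$. There are a sheet $S$ of $Q$, a dense open subset $S^\circ$ of $S$, a variety $X$, and elementary morphisms
$$Y_0\longleftarrow X\longrightarrow S^\circ .$$
In particular, $S$ is stably birational to $Y_0$, and every singularity of $Y_0$ is smoothly equivalent to a singularity of $S$.
\end{teo}

\begin{proof}
Embed $Y_0$ in an affine space over $\overline\Qbb$, and let $Y$ be the union of its Galois conjugates. Then $Y$ is defined over $\Qbb$, and $Y_0$ is one of its irreducible components. By Lemma~\ref{onto}, the composite $G\times W\to W\to Z\to Y$ is elementary. So the preimage $X$ of $Y_0$ is an irreducible component of $G\times W$. By Proposition~\ref{psi}, it is also the preimage of an irreducible component $S^\circ$ of an open subscheme of $\Rm$. The closure $S$ of $S^\circ$ in $\Rm$ is a sheet, and $S^\circ$ is open in it.
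\end{proof}

\begin{cor}
For a finite connected quiver $Q$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $Q$ is Dynkin or Euclidean;
\item[(ii)] all the sheets of $Q$ are smooth;
\item[(iii)] all the sheets of $Q$ are normal;
\item[(iv)] all the sheets of $Q$ are rational;
\item[(v)] all the sheets of $Q$ are unirational.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{tame}, condition (i) implies the others. If $Q$ is wild, apply Theorem~\ref{wild} to a cuspidal curve and to an affine curve of genus $1$. The first gives a sheet that is not normal, and the second a sheet that is not unirational.
\end{proof}

\begin{rem}
The schemes $\Rm$ are defined over $\Qbb$, so all sheets are defined over $\overline\Qbb$. Theorem~\ref{wild} therefore gives the complete list of stable birational types of sheets, and this list is the same for all wild quivers.
\end{rem}

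\begin{thebibliography}{999}

\bibitem[Bo]{Bo} K. Bongartz\\
{\sl Schichten von Matrizen sind rationale Variet\"aten,} Math. Ann. \textbf{283}, p 53-64, 1989.

\bibitem[BK]{BK} W. Borho and H. Kraft\\
{\sl \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen,} Comment. Math. Helv. \textbf{54}, p 61-104, 1979.

\bibitem[Br]{Br} S. Brenner\\
{\sl Decomposition properties of some small diagrams of modules,} Symposia Mathematica \textbf{13}, p 127-141, 1974.

\bibitem[Bu]{Bu} M. Bulois\\
{\sl Sheets of symmetric Lie algebras and Slodowy slices,} J. Lie Theory \textbf{21}, p 1-54, 2011.

\bibitem[Ch]{Ch} C. Chindris\\
{\sl Geometric characterizations of the representation type of hereditary algebras and of canonical algebras,} Adv. Math. \textbf{228}, p 1405-1434, 2011.

\bibitem[DR]{DR} V. Dlab and C. M. Ringel\\
{\sl Indecomposable representations of graphs and algebras,} Mem. Amer. Math. Soc. \textbf{173}, 1976.

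\bibitem[Do]{Do} M. Domokos\\
{\sl On singularities of quiver moduli,} Glasg. Math. J. \textbf{53}, p 131-139, 2011.

\bibitem[IH]{IH} A. Im Hof\\
{\sl The sheets of a classical Lie algebra,} thesis, Universit\"at Basel, 2005.

\bibitem[JR]{JR} S. Jansou and N. Ressayre\\
{\sl Invariant deformations of orbit closures in $\mathfrak{sl}(n)$,} Represent. Theory \textbf{13}, p 50-62, 2009.

\bibitem[Ka]{Ka} V. G. Kac\\
{\sl Root systems, representations of quivers and invariant theory,} Lecture Notes in Math. \textbf{996}, p 74-108, Springer Verlag, 1983.

\bibitem[KM]{KM} M. Kapovich and J. Millson\\
{\sl On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties,} Publ. Math. IH\'ES \textbf{88}, p 5-95, 1998.

\bibitem[Kr]{Kr} H. Kraft\\
{\sl Parametrisierung von Konjugationsklassen in $\mathfrak{sl}_n$,} Math. Ann. \textbf{234}, p 209-220, 1978.

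\bibitem[KR]{KR} H. Kraft and Ch. Riedtmann\\
{\sl Geometry of representations of quivers,} London Math. Soc. Lecture Note Ser. \textbf{116}, p 109-145, 1986.

\bibitem[LR]{LR} L. Le Bruyn and Z. Reichstein\\
{\sl Smoothness in algebraic geography,} Proc. London Math. Soc. \textbf{79}, p 158-190, 1999.

\bibitem[Mn]{Mn} N. E. Mn\"ev\\
{\sl The universality theorems on the classification problem of configuration varieties and convex polytopes varieties,} Lecture Notes in Math. \textbf{1346}, p 527-543, Springer Verlag, 1988.

\bibitem[Pe]{Pe} D. Peterson\\
{\sl Geometry of the adjoint representation of a complex semisimple Lie algebra,} thesis, Harvard University, 1978.

\bibitem[Ri1]{Ri1} C. M. Ringel\\
{\sl Representations of $K$-species and bimodules,} J. Algebra \textbf{41}, p 269-302, 1976.

\bibitem[Ri2]{Ri2} C. M. Ringel\\
{\sl Tame algebras and integral quadratic forms,} Lecture Notes in Math. \textbf{1099}, Springer Verlag, 1984.

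\bibitem[Sc]{Sc} M. Schlessinger\\
{\sl Functors of Artin rings,} Trans. Amer. Math. Soc. \textbf{130}, p 208-222, 1968.

\bibitem[SS]{SS} D. Simson and A. Skowro\'nski\\
{\sl Elements of the representation theory of associative algebras, vol. 3,} Cambridge University Press, 2007.

\bibitem[Va]{Va} R. Vakil\\
{\sl Murphy's law in algebraic geometry: badly-behaved deformation spaces,} Invent. Math. \textbf{164}, p 569-590, 2006.

\end{thebibliography}
\end{document}
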